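# Ideal triangles and equilibrium measures for frame flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Spatzier–Visscher theorem on uniqueness of equilibrium measures for frame flows in odd dimensions other than 7. The new ingredient is that parallel transport around an ideal triangle reverses orientation. Together with a short lemma on weights, this replaces the theory of structure groups of spheres and the classification of groups transitive on spheres. The dynamical part is a Hopf argument at infinity, with no Livšic theory and no analysis of conditional measures.

## 1. Introduction

Let $M$ be a smooth, closed, connected, oriented, negatively curved manifold of dimension $n\ge3$, and put $d=n-1$. Let $g^t$ be the geodesic flow on the unit tangent bundle $SM$. We write an orthonormal frame as $(v,e)$, where $v\in SM$ and $e$ is an orthonormal basis of $v^\perp$. The positively oriented frames form a principal $SO(d)$-bundle $\pi:FM\to SM$. The frame flow $F^t$ parallel transports $(v,e)$ along the geodesic of $v$. It covers $g^t$ and commutes with $SO(d)$.

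An *equilibrium measure* for $\varphi:FM\to\mathbb R$ is an invariant probability $\mu$ maximizing $h_\mu(F^1)+\int\varphi\,d\mu$.

**Theorem** (Spatzier–Visscher [SV, Theorem 1]). *Let $n$ be odd and different from $7$. Every Hölder continuous $\varphi:FM\to\mathbb R$ that is constant on the fibres of $\pi$ has a unique equilibrium measure. It is ergodic and has full support.*

### Previous proofs

The proof in [SV] has four main ingredients:

1. Newhouse–Yomdin theory, for existence.
2. Homogeneity of the conditional measures on fibres, following Katok and Spatzier.
3. An extension of the Goetze–Spatzier measurable Livšic theorem, which produces a continuous reduction of the structure group.
4. The *non-reduction theorem*: for even $d\ne6$, the structure group of $TS^d$ does not reduce to a proper closed subgroup of $SO(d)$.

The last result is due to Leonard [Le] (see also [GG]), and [SV] quotes it from Brin and Gromov [BG]. The proofs of it that I know use the Montgomery–Samelson–Borel classification of compact groups transitive on spheres. They then exclude the unitary, symplectic, $\mathrm{Spin}(7)$ and $\mathrm{Spin}(9)$ cases by algebraic topology.

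The later, more general uniqueness theorems of Climenhaga–Pesin–Zelerowicz [CPZ] and Carrasco–Rodriguez Hertz [CR] use leafwise measures in place of ingredients 1–3. They assume topological transitivity or density of leaves. For frame flows such information comes from the Brin–Gromov theorem, and so again from ingredient 4. The modern account of that theorem also rests on ingredient 4 [CLMS2, §3], and the recent paper [ZZ] on Brin's pinching conjecture quotes [BG] for these dimensions.

### What is new

The proof below uses none of ingredients 1–4, and assumes no ergodicity or transitivity of the frame flow.

We work with the group $H$ of parallel transports around ideal polygons with an even number of sides. This is Brin's transitivity group [Br], in the form described by Constantine [Co]. Ideal *triangles* give elements of determinant $-1$ that normalize $H$. This extra symmetry lets us bypass the non-reduction theorem by means of the following lemma, which we prove without any classification.

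**Lemma 1.** *Let $V$ be a Euclidean space of even dimension $d\ge2$. Let $H\subset SO(V)$ be a closed connected subgroup that is transitive on the unit sphere and is normalized by some $\sigma\in O(V)$ with $\det\sigma=-1$. Then $H=SO(V)$, or $H$ commutes with a complex structure on $V$.*

To my knowledge, this use of triangles and the proof of Lemma 1 are new. The other ideas are classical. That $H$ is transitive on the sphere was shown in [BG]; we get it from one explicit vector field. The flip $v\mapsto-v$ appears in [CLMS1], in connection with the parity of invariant sections. Section 4 combines Hopf's argument with Furstenberg's fibrewise treatment of Birkhoff averages in group extensions [Fu].

### Standard results used

Fix a point $o$ in the universal cover $\tilde M$, and identify the sphere at infinity with the round $d$-sphere $\Sigma=S_o\tilde M$. For $v\in S\tilde M$, let $v^+\in\Sigma$ be its forward endpoint and $v^-=(-v)^+$ its backward endpoint. The *Hopf coordinates* $(v^-,v^+,t)$ identify $S\tilde M$ homeomorphically with $\{(\xi,\eta)\in\Sigma^2:\xi\ne\eta\}\times\mathbb R$. Here $t=0$ at the point of the geodesic nearest to $o$.

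Besides basic comparison geometry, Birkhoff's theorem, and the facts about roots listed in §5, we use the following. In (C), the first statement is the hairy ball theorem.

**(A) The geodesic flow** ([BR]; [PPS, Chapters 3, 5, 6]). Every Hölder function on $SM$ has a unique equilibrium measure $m$ for $g^t$, and $m$ is ergodic. In Hopf coordinates, its lift to $S\tilde M$ is equivalent to $m^-\otimes m^+\otimes dt$, where $m^-$ and $m^+$ are fully supported probabilities on $\Sigma$.

**(B) Entropy** [LW]. A factor map between continuous maps of compact metric spaces preserves the entropy of every invariant probability if all its fibres have zero topological entropy.

**(C) Spheres.** Let $d\ge2$ be even. Every continuous vector field on $S^d$ has a zero. If $S^d$ has a continuous almost complex structure, then $d=2$ or $6$ [BS].

The last fact is a textbook consequence of Bott integrality. For $d=2k$, the top Chern number would be $2$ and divisible by $(k-1)!$, so $k\le3$. The case $k=2$ would give $p_1(S^4)=-2c_2\neq0$.

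## 2. Transport between points at infinity

Orient each $v^\perp$ by calling a basis $e$ positive when $(v,e)$ is positive. This also orients $T_\xi\Sigma=\xi^\perp$. Note that $v^\perp$ and $(-v)^\perp$ are the same space with *opposite* orientations.

We recall the usual stable holonomy. Here $F^t$ acts on frames of either orientation.

**Lemma 2.** *There are orientation-preserving linear isometries $A_v:v^\perp\to T_{v^+}\Sigma$, continuous in $v\in S\tilde M$, and numbers $s=s(v)$, such that for every orthonormal basis $e$ of $v^\perp$,*
$$\operatorname{dist}\big(F^t(v,e),\,F^{t+s}(v^+,A_ve)\big)\to0\qquad(t\to+\infty).$$

*Proof.* Let $c$ be the geodesic with $\dot c(t)=g^tv$. Let $\bar c$ be the geodesic with $\dot{\bar c}(t)=g^{t+s}v^+$, where $s$ is chosen so that $c(0)$ and $\bar c(0)$ lie on the same horosphere centred at $v^+$. Then $s$ is continuous in $v$. By negative curvature, $\operatorname{dist}(\dot c(t),\dot{\bar c}(t))$ decays exponentially, locally uniformly in $v$.

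Let $\Pi_t:T_{c(0)}\tilde M\to T_o\tilde M$ be parallel transport along $c$ to $c(t)$, then along the geodesic segment to $\bar c(t)$, then along $\bar c$ back to $o$. The variation field of these segments is a Jacobi field. Its norm is convex and equals $1$ at both ends, so it is at most $1$. The curvature formula for the variation of parallel transport therefore gives
$$\|\partial_t\Pi_t\|\le\|R\|_\infty\operatorname{dist}(c(t),\bar c(t)).$$

So $\Pi_t$ converges, locally uniformly in $v$, to an orientation-preserving isometry $\Pi$. Since $\dot c$ and $\dot{\bar c}$ are asymptotic, $\Pi v=v^+$. Put $A_v=\Pi|_{v^\perp}$. When compared across the segment from $c(t)$ to $\bar c(t)$, corresponding vectors of the two frames in the statement differ by at most $\|\Pi_t-\Pi\|$, which tends to $0$. ∎

For $\xi\ne\eta$ in $\Sigma$, let $v$ have Hopf coordinates $(\xi,\eta,0)$, and define
$$P_{\eta\xi}=A_vA_{-v}^{-1}:T_\xi\Sigma\to T_\eta\Sigma .$$
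These isometries are continuous in $(\xi,\eta)$, satisfy $P_{\xi\eta}=P_{\eta\xi}^{-1}$, and **reverse orientation**.

## 3. The polygon group

Fix $\xi_0\in\Sigma$ and put $V=T_{\xi_0}\Sigma$. A *$k$-gon* at $\xi_0$ is a sequence $\xi_0,\xi_1,\dots,\xi_k=\xi_0$ in $\Sigma$ whose consecutive terms are distinct. Its *holonomy* is
$$P_{\xi_k\xi_{k-1}}\cdots P_{\xi_1\xi_0}\in O(V),$$
and has determinant $(-1)^k$. Polygons can be concatenated and reversed, so the holonomies of even polygons form a group. Let $H_{\xi_0}\subset SO(V)$ be its closure.

**Proposition 3.** *If $d$ is even and $d\neq6$, then $H_{\xi_0}=SO(V)$.*

*Proof.* Write $H=H_{\xi_0}$. We check the hypotheses of Lemma 1.

*Connectedness.* The space of $2k$-gons at $\xi_0$ is the complement in $\Sigma^{2k-1}$ of finitely many closed submanifolds of codimension $d\ge2$. So it is connected. It contains a polygon going back and forth along one side, whose holonomy is the identity. Thus $H$ is the closure of a union of connected sets containing the identity.

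*The normalizer.* Let $\sigma$ be the holonomy of a triangle. Then $\det\sigma=-1$. Counting sides shows that $\sigma$ normalizes $H$, and that every triangle has holonomy in $\sigma H$.

*Transitivity.* Let $x,y\in V$ be unit vectors, and fix $\xi_1\ne\xi_0$. Consider the vector field on $\Sigma$ given by
$$Z(\eta)=|\eta-\xi_0|\,P_{\eta\xi_0}x-|\eta-\xi_1|\,P_{\eta\xi_1}P_{\xi_1\xi_0}\sigma y,$$
where a term with coefficient zero is read as zero. It is continuous, so by (C) it vanishes at some $\eta$. Clearly $\eta\ne\xi_0,\xi_1$. The two terms are then equal positive multiples of unit vectors, so these unit vectors agree:
$$P_{\xi_0\xi_1}P_{\xi_1\eta}P_{\eta\xi_0}\,x=\sigma y.$$
The left side lies in $\sigma Hx$. Hence $y\in Hx$.

If $d=2$, transitivity already gives $H=SO(V)$. If $d>2$ and $H\neq SO(V)$, then by Lemma 1, $H$ commutes with a complex structure $J$. For $\eta\in\Sigma$, choose $\zeta\ne\xi_0,\eta$ and set
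$$J_\eta=QJQ^{-1},\qquad Q=P_{\eta\zeta}P_{\zeta\xi_0}.$$
Changing $\zeta$ multiplies $Q$ on the right by the holonomy of a $4$-gon, so it does not change $J_\eta$. Since $\zeta$ can be kept locally constant, $J_\eta$ is a continuous almost complex structure on $\Sigma$. This contradicts (C). ∎

## 4. Proof of the Theorem

Every $g^t$-invariant probability $m$ has an $F^t$-invariant *Haar lift* $\bar m$, obtained by integrating the normalized Haar measures of the fibres against $m$.

Write $\varphi=\psi\circ\pi$. The function $\psi$ is Hölder because $\pi$ has smooth local sections. The frame flow maps fibres isometrically to fibres, so they have zero topological entropy. By (B), every $F^t$-invariant probability $\mu$ satisfies
$$h_\mu(F^1)+\int\varphi\,d\mu=h_{\pi_*\mu}(g^1)+\int\psi\,d\pi_*\mu .$$
From now on let $m$ be the equilibrium measure of $\psi$ given by (A). Since every invariant probability on $SM$ lifts, the equilibrium measures of $\varphi$ are exactly the invariant lifts of $m$. One of them is $\bar m$, which has full support because $m$ does. It remains to show that $\bar m$ is ergodic and is the only one.

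**Step 1: Birkhoff averages.** Fix a continuous $f:FM\to\mathbb R$, and define at *every* point
$$f^\pm(p)=\limsup_{T\to\infty}\frac1T\int_0^Tf(F^{\pm t}p)\,dt .$$
These functions are Borel and flow-invariant. They are continuous on each fibre, because for $h\in SO(d)$,
$$|f^\pm(ph)-f^\pm(p)|\le\sup_q|f(qh)-f(q)|.$$

By Birkhoff's theorem, $f^+=f^-$ holds $\bar m$-almost everywhere. By continuity on fibres, for $m$-almost every $v$ it holds on the whole fibre over $v$.

Lift $f^\pm$ to $F\tilde M$. Call a pair $(\xi,\eta)$ of distinct points of $\Sigma$ *good* if $f^+=f^-$ on all fibres over the geodesic from $\xi$ to $\eta$. By flow invariance and (A), the pairs of distinct points that are not good form an $m^-\otimes m^+$-null set.

**Step 2: passing to infinity.** For an orthonormal basis $e$ of $T_\xi\Sigma$, put
$$u_\xi(e)=\begin{cases}f^+(\xi,e)&\text{if $e$ is positive},\\ f^-(-\xi,e)&\text{if $e$ is negative}.\end{cases}$$
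Each $u_\xi$ is continuous. Asymptotic orbits have the same averages, so for every $(v,e)\in F\tilde M$, Lemma 2 gives
$$f^+(v,e)=u_{v^+}(A_ve),\qquad f^-(v,e)=u_{v^-}(A_{-v}e).\tag{1}$$
The second identity uses that the flip $(v,e)\mapsto(-v,e)$ conjugates $F^t$ to $F^{-t}$. Consequently, if $(\xi,\eta)$ is good,
$$u_\eta(P_{\eta\xi}e)=u_\xi(e)\quad\text{for every negative orthonormal basis $e$ of }T_\xi\Sigma.\tag{2}$$
Equivalently, $P_{\xi\eta}$ preserves the value of $u$ on positive bases at $\eta$.

**Step 3: random polygons.** Call an even polygon *good* if each side, directed from its odd-numbered vertex to its even-numbered vertex, is a good pair. Transport a positive basis $e$ at $\xi_0$ around a good polygon. It is positive at the even vertices and negative at the odd ones, so (2) applies along every side. The holonomy $h$ therefore satisfies
$$u_{\xi_0}(he)=u_{\xi_0}(e)\quad\text{for all positive }e.\tag{3}$$

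Now choose the vertices independently, the even ones with law $m^+$ and the odd ones with law $m^-$. By Step 1 and Fubini's theorem, for $m^+$-almost every $\xi_0$ and every $k$, almost every $2k$-gon at $\xi_0$ is good. Since $m^\pm$ have full support, the good $2k$-gons are then dense among all $2k$-gons at $\xi_0$.

By continuity of $P$ and of $u_{\xi_0}$, identity (3) holds for every $h\in H_{\xi_0}$. By Proposition 3, $u_{\xi_0}$ is constant on positive bases.

**Step 4: conclusion.** By Step 3, (1) and (A), $f^+$ is constant on the fibre over $m$-almost every $v$. This constant is a $g^t$-invariant measurable function of $v$, and $m$ is ergodic. So there are a number $c(f)$ and a Borel set $E\subset SM$ with $m(E)=1$ such that $f^+=c(f)$ at every point of $\pi^{-1}E$.

Any invariant lift $\mu$ of $m$ gives $\pi^{-1}E$ full measure. By Birkhoff's theorem,
$$\int f\,d\mu=\int f^+\,d\mu=c(f).$$
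The right side does not depend on $\mu$, and $f$ was arbitrary, so $\mu=\bar m$. Finally, $\bar m$ is ergodic because the Birkhoff averages of every continuous function are almost everywhere constant. ∎

## 5. Proof of Lemma 1

We use the conjugacy of maximal tori and of Weyl chambers, the Poincaré–Birkhoff–Witt theorem, and three basic facts [Kn, Chapters II–V].

* *Integrality.* If $\nu$ is a weight and $\gamma$ is a root, then $2\langle\nu,\gamma\rangle/|\gamma|^2\in\mathbb Z$.
* *Root strings.* Twice a root is not a root. For roots $\beta\neq\pm\gamma$, the integers $j$ for which $\gamma+j\beta$ is a root form an interval $[-p,q]$, and $p-q=2\langle\gamma,\beta\rangle/|\beta|^2$.
* *Length.* No weight of an irreducible representation is longer than the highest weight.

Assume that $H$ commutes with no complex structure. By transitivity $V$ is irreducible. By Schur's lemma its commutant is then $\mathbb R$, so $V_{\mathbb C}$ is irreducible. We will find a rotation of a single plane in the Lie algebra $\mathfrak h$, and deduce that $\mathfrak h=\mathfrak{so}(V)$.

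**Set-up.** Choose a maximal torus, with Lie algebra $\mathfrak t$, and a system of positive roots. Using a multiple of the trace form, regard weights and roots as elements of $\mathfrak t$. Thus $Y\in\mathfrak t$ acts on the weight space $V_\nu\subset V_{\mathbb C}$ by $i\langle\nu,Y\rangle$. Scale the inner product so that the highest weight $\lambda$ has length $1$.

After multiplying $\sigma$ by an element of $H$, we may assume that the isometry $Y\mapsto Y'=\sigma Y\sigma^{-1}$ preserves $\mathfrak t$ and the set of positive roots. It then permutes the weights, and fixes both $\lambda$ and the sum $X$ of the positive roots. No root is orthogonal to $X$. In particular,
$$Y-Y'\ \text{ is not a root, for any }Y\in\mathfrak t.\tag{4}$$

Transitivity gives
$$V=\mathbb Rx+\mathfrak hx\qquad\text{for all nonzero }x\in V.\tag{5}$$
If $\alpha$ is a weight, take such an $x$ in $V\cap(V_\alpha+V_{-\alpha})$. Then (5) shows that every weight is either $\pm\alpha$, or $\pm\alpha$ plus a root. That is,
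$$\text{for weights }\beta\ne\pm\alpha,\ \text{ at least one of }\beta+\alpha,\ \beta-\alpha\text{ is a root}.\tag{6}$$

**Step 1: $K=\ker X\subset V$ is a plane, with nonzero weights $\pm\omega$, and $\omega'=-\omega$.**

The map $\sigma$ commutes with $X$. So it preserves $K$, and preserves the symplectic form $\langle X\cdot,\cdot\rangle$ on $K^\perp$. Hence $\det\sigma|_{K^\perp}=1$ and $\det\sigma|_K=-1$. In particular $K$ is nonzero. Its dimension is even, because $d$ and $\dim K^\perp$ are even.

We have $\mathfrak h=\mathfrak t+[X,\mathfrak h]$. For nonzero $x\in K$, we have $\mathfrak tx\subset K$ and $[X,\mathfrak h]x=X\mathfrak hx\subset K^\perp$. So (5) gives $K=\mathbb Rx+\mathfrak tx$. Thus $K$ is an even-dimensional irreducible real representation of a torus, that is, a plane with nonzero weights $\pm\omega$. Since $\sigma|_K$ is a reflection, $\omega'=-\omega$.

It follows that $\omega$ is orthogonal to the fixed vectors $X$ and $\lambda$, and that $V_\omega+V_{-\omega}=K_{\mathbb C}$.

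**Step 2: every weight $\nu\ne\pm\omega$ is orthogonal to $\omega$.**

By (6), one of $\lambda\pm\omega$ is a root. The map $Y\mapsto Y'$ exchanges them, so both are roots. Integrality for $\omega$ and $\lambda+\omega$ gives $2|\omega|^2/(1+|\omega|^2)\in\mathbb Z$. Hence $|\omega|=1$.

Put $a=\langle\nu,\lambda\rangle$ and $b=\langle\nu,\omega\rangle$, and suppose $b\ne0$. Integrality for $\nu$ and $\lambda\pm\omega$ gives $a\pm b\in\mathbb Z$. Since $|\nu|\le1$ and $\nu\neq\pm\omega$, we have $|a|\le1$ and $|b|<1$. Therefore
$$|a|=|b|=\tfrac12 .$$
The weight $\nu'$ has inner products $a$ and $-b$ with $\lambda$ and $\omega$, so $\nu'\neq\pm\nu$. By (4) and (6), $\delta=\nu+\nu'$ is a root.

By (6) again, one of $\nu\pm\omega$ is a root; call it $\gamma$. Then $\gamma+\gamma'=\delta$ is a root, so $\gamma'\ne\pm\gamma$. By (4), $\gamma-\gamma'$ is not a root. The root string formula, with $p=0$ and $q\ge1$, gives $2\langle\gamma,\gamma'\rangle\le-|\gamma|^2$. Hence $|\delta|\le|\gamma|$. Also $2\langle\lambda,\gamma\rangle/|\gamma|^2=\pm1/|\gamma|^2$ is an integer, so $|\gamma|\le1$.

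Thus $|\delta|\le1$, while $\langle\delta,\lambda\rangle=2a=\pm1$. This forces $\delta=\pm\lambda$, so $\lambda$ is a root. The roots $\lambda+\omega$ and $\lambda$ have positive inner product, so by the root string formula their difference $\omega$ is a root. This contradicts $\omega\perp X$.

**Step 3: $\mathfrak h=\mathfrak{so}(V)$.**

By Step 2, the element $\omega\in\mathfrak t$ acts as a quarter turn on $K$ and as zero on $K^\perp$. Identify $\mathfrak{so}(V)$ with $\Lambda^2V$. Then $\operatorname{ad}\omega$ vanishes on $\Lambda^2K\oplus\Lambda^2K^\perp$. On $K\wedge K^\perp$ it has eigenvalues $\pm i$, each with multiplicity $d-2$. Let
$$\mathfrak h_{\mathbb C}=\mathfrak h_-\oplus\mathfrak h_0\oplus\mathfrak h_+$$
be the decomposition into eigenspaces of $\operatorname{ad}\omega$ for $-i,0,i$.

Let $w$ span the line $V_\omega$. Then $\mathfrak h_+w=0$ and $\mathfrak h_0w\subset\mathbb Cw$. By irreducibility and Poincaré–Birkhoff–Witt,
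$$V_{\mathbb C}=\sum_{j\ge0}(\mathfrak h_-)^jw.$$
The element $\omega$ acts on the $j$-th term by $(1-j)i$. So $(K^\perp)_{\mathbb C}=\mathfrak h_-w$, and $\dim\mathfrak h_-\ge d-2$. The same bound holds for the complex conjugate $\mathfrak h_+$. Therefore $\mathfrak h\supset K\wedge K^\perp$.

If $d>2$, this subspace generates $\mathfrak{so}(V)$, because $[x\wedge y,x\wedge z]=\pm\, y\wedge z$ for orthonormal $x,y,z$. If $d=2$, then $\omega$ already spans $\mathfrak{so}(V)$. Hence $H=SO(V)$. ∎

## 6. Two remarks

1. Liouville measure is the equilibrium measure of a Hölder potential [BR]. So the proof also gives the Brin–Gromov ergodicity theorem [BG], without the classification of groups transitive on spheres.

2. When $n\equiv1\pmod4$, the second half of (C) is not needed. If the commutant of $H$ were $\mathbb C$ or $\mathbb H$, conjugation by $\sigma$ would have an eigenvector in its imaginary part, which has odd dimension. This would give a complex structure $J$ with $\sigma J=\pm J\sigma$. When $4\mid d$, either sign forces $\det\sigma=1$, a contradiction.

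## References

[BG] M. Brin and M. Gromov, *On the ergodicity of frame flows*, Invent. Math. 60 (1980), 1–7.

[Br] M. Brin, *Ergodic theory of frame flows*, in Ergodic Theory and Dynamical Systems II, Progr. Math. 21, Birkhäuser, 1982, 163–183.

[BR] R. Bowen and D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. 29 (1975), 181–202.

[BS] A. Borel and J.-P. Serre, *Groupes de Lie et puissances réduites de Steenrod*, Amer. J. Math. 75 (1953), 409–448.

[CLMS1] M. Cekić, T. Lefeuvre, A. Moroianu and U. Semmelmann, *On the ergodicity of the frame flow on even-dimensional manifolds*, arXiv:2111.14811.

[CLMS2] M. Cekić, T. Lefeuvre, A. Moroianu and U. Semmelmann, *Towards Brin's conjecture on frame flow ergodicity: new progress and perspectives*, arXiv:2204.08728.

[Co] D. Constantine, *Consequences of ergodic frame flow for rank rigidity in negative curvature*, arXiv:math/0612568.

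[CPZ] V. Climenhaga, Ya. Pesin and A. Zelerowicz, *Equilibrium measures for some partially hyperbolic systems*, arXiv:1810.08663.

[CR] P. D. Carrasco and F. Rodriguez Hertz, *Equilibrium states for center isometries*, arXiv:2103.07323.

[Fu] H. Furstenberg, *Strict ergodicity and transformation of the torus*, Amer. J. Math. 83 (1961), 573–601.

[GG] A. Gray and P. Green, *Sphere transitive structures and the triality automorphism*, Pacific J. Math. 34 (1970), 83–96.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[Le] P. Leonard, *$G$-structures on spheres*, Trans. Amer. Math. Soc. 157 (1971), 311–327.

[LW] F. Ledrappier and P. Walters, *A relativised variational principle for continuous transformations*, J. London Math. Soc. (2) 16 (1977), 568–576.

[PPS] F. Paulin, M. Pollicott and B. Schapira, *Equilibrium states in negative curvature*, Astérisque 373 (2015); arXiv:1211.6242.

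[SV] R. Spatzier and D. Visscher, *Equilibrium measures for certain isometric extensions of Anosov systems*, arXiv:1510.04624.

[ZZ] H. Zhang and S. Zhang, *Pinching and tensorial rigidity for ergodicity of frame flows*, arXiv:2608.09600.
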